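# Strict comparison and the ideals of multiplier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple, separable, stable, non-elementary C\*-algebra with nonempty tracial simplex. Call an ideal of $M(A)$ *tracial* if it is defined by an order ideal of lower semicontinuous affine functions on that simplex. We prove that $A$ has strict comparison of positive elements by traces if and only if every ideal of $M(A)$ that properly contains $A$ is tracial.

This condition splits at the ideal $I_{\rm cont}$ generated by the elements of continuous trace. The ideals containing $I_{\rm cont}$ are all tracial if and only if comparison holds in $A$ up to errors of uniformly small trace. This is the case, for instance, when the radius of comparison is finite. Strict comparison is then equivalent to $I_{\min}=I_{\rm cont}$.

If $A$ is the stabilization of a unital nuclear algebra $B$, recent work on the Toms–Winter conjecture turns these results into characterizations of $\mathcal Z$-stability and of uniform property $\Gamma$ by the ideals of $M(A)$. In particular, if $B$ has finite radius of comparison, then it has uniform property $\Gamma$.

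## 1. Introduction

The known descriptions of the ideals of $M(A)$, for a simple stably finite C\*-algebra $A$, follow a common pattern. One assumes that traces govern comparison in $A$ and concludes that they govern the ideals of $M(A)$. This paper proves the converse.

Elliott [5] treated matroid algebras and Lin [12] simple AF algebras. Rørdam [17] showed that if $B$ is unital and simple, with strict comparison and $n$ extremal traces, then exactly $2^n$ ideals of $M(B\otimes\mathcal K)$ properly contain $B\otimes\mathcal K$. For algebras with real rank zero, stable rank one and weakly unperforated $K_0$, Perera [16] described the whole ideal lattice by means of lower semicontinuous affine functions.

Kaftal, Ng and Zhang [8] studied the bottom of the lattice. They compared the intersection $I_{\min}$ of all ideals properly containing $A$ with the ideal $I_{\rm cont}$. They proved that strict comparison implies $I_{\min}=I_{\rm cont}$, and that the equality fails for Villadsen's algebras. This leaves open whether a failure of strict comparison must always be visible in the ideal lattice.

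Two results in that direction are known. In the absence of traces, the stable corona algebra is simple exactly when the algebra is purely infinite ([17], [13]). In the presence of traces, [9, Theorem 5.15] deduces strict comparison from projection-surjectivity and injectivity, that is, from a complete classification by traces of the projections in $M(A)\setminus A$. Ideals carry much less information than that: membership in an ideal compares only the tails of two series, and only up to an unspecified multiplicity.

Our goal is to show that this information suffices. The main result, Theorem 5.3, states that *a simple, separable, stable, non-elementary C\*-algebra $A$ with nonempty tracial simplex has strict comparison by traces if and only if every ideal of $M(A)$ properly containing $A$ is tracial.* There is no hypothesis on the simplex, the real or stable rank, or exactness. When there are finitely many extremal traces, strict comparison can therefore be decided by counting ideals (Corollary 5.4).

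The ideal $I_{\rm cont}$ divides the problem in two. The ideals containing it are all tracial precisely when $A$ has *approximate comparison*, meaning comparison up to an error of uniformly small trace (Theorem 5.2). The equality $I_{\min}=I_{\rm cont}$ then removes the error (Theorem 3.3).

The difficulty is to obtain approximate comparison when the simplex is large. We first show that a uniform bound on the multiplicity can be traded for a small error in trace (Theorem 4.7). The tool is an orthogonality estimate built from two mutually unbiased bases. We then show that the ideals of $M(A)$ supply such a bound on neighborhoods of a suitable sequence taken from any infinite set of extremal traces (Proposition 5.1). A Baire category argument, modeled on the countable sum theorem of dimension theory, joins the local conclusions.

Approximate comparison is automatic if the radius of comparison is finite, if the extremal boundary is countable, or if $A$ is separable of stable rank one. In these cases $I_{\min}=I_{\rm cont}$ is by itself equivalent to strict comparison (Theorem 6.2). We do not know whether this last equivalence holds in general.

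Finally we consider unital nuclear algebras $B$. Using the recent preprints [6], [14], [15], [20], we show that $B$ is $\mathcal Z$-stable if and only if all the ideals properly containing $B\otimes\mathcal K$ are tracial, and that $B$ has uniform property $\Gamma$ if and only if those containing $I_{\rm cont}$ are (Theorem 7.2). Hence finite radius of comparison implies uniform property $\Gamma$. Toms [22] showed that uniform property $\Gamma$ can fail. Sufficient conditions involving stable rank one or subquadratic dimension growth were found by Vaccaro [23] and by Kessinger and Toms [10]. The proofs in Sections 2–6 do not depend on any of these preprints.

## 2. Preliminaries

Throughout, $A$ is a simple, $\sigma$-unital, stable, non-elementary C\*-algebra with nonempty tracial simplex $T$. Separability is assumed only where stated. Ideals are closed and two-sided, and $I(Y)$ is the ideal of $M(A)$ generated by $Y$.

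### 2.1. Cuntz subequivalence and diagonal elements

We write $\precsim$ for Cuntz subequivalence and $R_x\in A^{**}$ for the range projection of $x\in A_+$. The function $f_\theta$ is $0$ on $[0,\theta]$, $1$ on $[2\theta,\infty)$, and linear in between.

Let $A_c$ be the set of $x\in A_+$ that have a *local unit*, that is, an element $v\in A_+$ with $vx=x$. Local units can and will be taken to be contractions in $A_c$. The set $A_c$ is hereditary, lies in the Pedersen ideal, and contains $(x-\theta)_+$ and $f_\theta(x)$ for all $x\in A_+$ and $\theta>0$.

Fix isometries $V_k\in M(A)$ with $\sum V_kV_k^*=1$ strictly. For a finite or bounded infinite sequence $x_k\in A_+$, put $\bigoplus x_k=\sum V_kx_kV_k^*$, and call such elements *diagonal*. The direct sum of $n$ copies of $x$ is written $x^{\oplus n}$. We use the following facts.

* **(F1)** $(x+y-\epsilon)_+\precsim x\oplus(y-\epsilon)_+$ ([8, Lemma 2.1]).
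* **(F2)** If $x\ge0$ lies in the ideal generated by $y\geq 0$ and $\epsilon>0$, then $(x-\epsilon)_+=\sum_{i=1}^Nr_i^*yr_i$ for some $N$ and $r_i$. If $x\precsim y^{\oplus N}$, then $N$ terms suffice.
* **(F3)** If $x_k\precsim(y_k-\delta)_+$ for all $k$ and a fixed $\delta>0$, then $\bigoplus x_k\precsim\bigoplus y_k$ ([8, Proposition 4.5]).
* **(F4)** An ideal of $M(A)$ containing $A$ is generated by its diagonal elements.

For (F4), recall from [8, Remark 4.2] that every positive multiplier is, modulo $A$, a sum of two strictly convergent series $\sum x_k$, each with mutually orthogonal terms in $A_+$. For such a series, $W=\sum V_kx_k^{1/2}$ satisfies $W^*W=\sum x_k$ and $WW^*=\bigoplus x_k$.

The next lemma is a variant of [8, Proposition 4.6].

**Lemma 2.1.** *Let $X=\bigoplus x_k$, $Y=\bigoplus y_k$, $X\in I(Y)$ and $\epsilon>0$. There are $N$, $L$ and $r_{ijk}\in M(A)$ with $\|r_{ijk}\|\le L$ such that the elements $w_{jk}=\sum_{i=1}^Nr_{ijk}^*y_jr_{ijk}$ satisfy*

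(i) *$(x_k-\epsilon)_+=\sum_jw_{jk}$ in norm, for every $k$;*

(ii) *$\lim_k\|w_{jk}\|=0$ for every $j$.*

*Proof.* Write $(X-\epsilon)_+=\sum_{i=1}^NZ_i^*YZ_i$ and put $r_{ijk}=V_j^*Z_iV_k$. The series in (i) converges strictly. Its terms are positive and its sum lies in $A$, so it converges in norm. For (ii), note that $y_j^{1/2}V_j^*Z_i\in A$ and that $\|xV_k\|\to0$ for all $x\in A$. ∎

### 2.2. The tracial simplex

As in [8, §2.2], $T$ is the Choquet simplex of densely defined lower semicontinuous traces normalized on a fixed element of the Pedersen ideal. Each $\tau\in T$ extends uniquely to a normal trace on $A^{**}$. Put
$$\hat x(\tau)=\tau(x),\qquad d_\tau(x)=\tau(R_x),\qquad \|x\|_{2,\tau}=\tau(x^*x)^{1/2}.$$
We say that $A$ has *strict comparison* (of positive elements by traces) if $x\precsim y$ whenever $d_\tau(x)<d_\tau(y)$ for all $\tau\in T$ with $d_\tau(y)<\infty$.

The space $\mathrm{Aff}(T)$ of continuous real affine functions has the Riesz decomposition property. Let $\mathcal L$ be the set of lower semicontinuous affine functions $T\to[0,\infty]$. For $X\in M(A)_+$, both $\hat X$ and $\tau\mapsto d_\tau(X)$ belong to $\mathcal L$. For $x\in A_c$, the first is continuous and the second is bounded.

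By *Dini's lemma* we mean the following: if lower semicontinuous functions $g_n$ increase to $g$, and $g>h$ on $T$ with $h$ continuous, then $g_n>h$ for large $n$.

The density of ranks expressed by the next lemma is due to Thiel [20]; see also [14]. We include a proof of the form we need.

**Lemma 2.2.** *For $g\in\mathrm{Aff}(T)_+$ and $\eta>0$ there is a contraction $z\in A_c$ such that, for all $\tau\in T$,*
$$g(\tau)<2\tau\big((z-\tfrac12)_+\big)\le\tau(z)\le d_\tau(z)<g(\tau)+\eta .$$

*Proof.* The cone $\{\hat x: x\in A_c\}$ is dense in $\mathrm{Aff}(T)_+$. This follows from the Hahn–Banach theorem, since a difference of multiples of two traces that is nonnegative on $A_c$ is again a multiple of a trace. By Dini's lemma there are thus $x\in A_c$ and $\theta>0$ with $g<\widehat{(x-\theta)_+}<g+\eta/2$.

By [8, Lemma 5.3] there is $0\ne c_0\in A_+$ with $d_\tau(c_0)<\eta/2$ on $T$. Write $(x-\theta)_+=\sum r_i^*c_0r_i$ and put $c=\sum c_0^{1/2}r_ir_i^*c_0^{1/2}$. Then $g<\hat c<g+\eta/2$ and $d_\tau(c)<\eta/2$.

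Let $z_0$ be the direct sum of the elements $(c-i)_+$ over the integers $0\le i\le\|c\|$. For $t>0$, the number of integers $0\le i<t$ lies between $t$ and $t+1$. Hence
$$\tau(c)\le d_\tau(z_0)\le\tau(c)+d_\tau(c).$$
By Dini's lemma, $z=f_{\theta'}(z_0)$ works for small $\theta'$. ∎

**Lemma 2.3.** *Let $x\in A_c$, let $g_1,g_2\in\mathrm{Aff}(T)_+$ with $\hat x\le g_1+g_2$, and let $\eta>0$. Then $x=x_1+x_2$ with $x_i\in A_+$ and $\hat x_i<g_i+\eta$.*

*Proof.* For a positive contraction $e\in A$, put $x_1=x^{1/2}ex^{1/2}$ and $x_2=x-x_1$. Suppose that no $e$ works. Then the convex set of pairs $(\hat x_1-g_1-\eta,\ \hat x_2-g_2-\eta)$ can be separated from the open cone of pairs of strictly negative functions.

Extend the $g_i$ homogeneously to multiples of traces. The separation gives $\rho_i=\lambda_i\tau_i$, with $\tau_i\in T$, $\lambda_i\ge0$ and $\lambda_1+\lambda_2=1$, such that for all $e$
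$$\rho_1(xe)+\rho_2(x(1-e))\ge g_1(\rho_1)+g_2(\rho_2)+\eta .$$
By Kaplansky's density theorem this persists for positive contractions $e\in A^{**}$.

The Radon–Nikodym theorem for traces gives a central projection $e$ with $\rho_1\le\rho_2$ on $eA^{**}$ and $\rho_2\le\rho_1$ on $(1-e)A^{**}$. The trace $\rho=\rho_1(e\,\cdot)+\rho_2((1-e)\,\cdot)$ is dominated by both $\rho_i$. For this $e$, the left side above is
$$\rho(x)\le g_1(\rho)+g_2(\rho)\le g_1(\rho_1)+g_2(\rho_2),$$
a contradiction. ∎

**Lemma 2.4.** *Let $Z\subset\partial_eT$ be infinite. There are $\tau_k\in Z$ and $\psi_k\in\mathrm{Aff}(T)$ with $0\le\psi_k\le1$, $\psi_k(\tau_k)=1$, and $\sum_{j\ge m}\psi_j\le1+1/m$ for every $m$.*

*Proof.* Let $\tau_\infty$ be an accumulation point of $Z$ and let $\mu$ be its maximal representing measure. We use two standard properties of simplices [1]. First, for $\sigma\in\partial_eT$,
$$\mu(\{\sigma\})=\inf\{g(\tau_\infty): g\in\mathrm{Aff}(T),\ g\ge\chi_{\{\sigma\}}\}.$$
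Second, by Edwards' theorem, a continuous affine function can be inserted between an upper semicontinuous convex function, such as $\chi_{\{\sigma\}}$, and a continuous concave function above it.

We construct $\psi_k$ inductively so that $\psi_k(\tau_\infty)<2^{-k-1}$ and $\sum_{j=m}^k\psi_j\le1+1/m$ for $m\le k$. At step $k$, the functions
$$g_m=1+\frac1m-\sum_{j=m}^{k-1}\psi_j\qquad(1\le m<k)$$
are nonnegative and exceed $1$ at $\tau_\infty$. So they all exceed $1$ at infinitely many points of $Z$. Choose such a point $\tau_k$ with $\mu(\{\tau_k\})<2^{-k-1}$, and then $g_0\in\mathrm{Aff}(T)$ with $g_0\ge\chi_{\{\tau_k\}}$ and $g_0(\tau_\infty)<2^{-k-1}$. Insert $\psi_k$ between $\chi_{\{\tau_k\}}$ and $\min(1,g_0,\dots,g_{k-1})$. ∎

### 2.3. Tracial ideals

**Definition 2.5.** A nonempty set $S\subset\mathcal L$ is an *order ideal* if, for $f,g\in\mathcal L$, we have $f+g\in S$ exactly when $f,g\in S$. Let $I_S$ be the closed linear span of $\{X\in M(A)_+:\hat X\in S\}$. An ideal of $M(A)$ is *tracial* if it equals $I_S$ for some order ideal $S$.

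The spanning set is a hereditary invariant cone. By [8, Lemma 2.11 and Corollary 2.12], $I_S$ is therefore an ideal, and for $X\in M(A)_+$,
$$X\in I_S\iff\widehat{(X-\delta)_+}\in S\ \text{ for all }\delta>0. \tag{2.1}$$

The choice $S=\mathrm{Aff}(T)_+$ gives $I_{\rm cont}$. The ideals $I_\tau$, $I_{\rm b}$ and $I_{\rm fin}$ of [9] are tracial as well. By [8, Proposition 5.4], $A\subsetneq I_{\rm cont}$, and hence $I_{\min}\subset I_{\rm cont}$.

If $A\subset I_S$, then $S$ contains a strictly positive continuous function by (2.1), and hence all of $\mathrm{Aff}(T)_+$. Thus
$$\text{every tracial ideal that contains }A\text{ contains }I_{\rm cont}. \tag{2.2}$$

## 3. The minimal ideal and approximate comparison

**Definition 3.1.** A pair $a,b\in A_c$ is *admissible* if $\|a\|\le1$ and $\inf_{\tau\in T}\,(d_\tau(b)-d_\tau(a))>0$. We say that $A$ has *approximate comparison* if for every admissible pair and every $\epsilon>0$ one can write $a=a'+w$, with $a',w\in A_+$, $a'\precsim b$, and $\hat w<\epsilon$ on $T$.

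We first show that $I_{\min}=I_{\rm cont}$ takes care of elements of small trace. The conclusion is a non-uniform version of the local weak comparison of Kirchberg and Rørdam [11].

**Proposition 3.2.** *Assume that $I_{\min}=I_{\rm cont}$. For every $0\ne b\in A_+$ there is $\gamma>0$ such that $x\precsim b$ whenever $x\in A_+$ and $d_\tau(x)\le\gamma$ on $T$.*

*Proof.* Suppose not. Applying suitable functions $f_\theta$ to a sequence of counterexamples, we obtain contractions $x_k\in A_c$ with $d_\tau(x_k)\le2^{-k}$ on $T$ and $(x_k-\frac12)_+\not\precsim b$. Then $X=\bigoplus x_k\in I_{\rm cont}$.

By [8, Lemma 3.11] there are mutually orthogonal $y_j\in A_+$ of norm one with $(\sum_{j=n}^my_j)^{\oplus n}\precsim b$ for all $m\ge n$. Since $Y=\bigoplus y_j\notin A$, we have $X\in I_{\min}\subset I(Y)$.

Apply Lemma 2.1 with $\epsilon=\frac14$. For large $k$ and a suitable $m$, the sum $\sum_{j=N}^mw_{jk}$ is at distance less than $\frac14$ from $(x_k-\frac14)_+$. Hence
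$$(x_k-\tfrac12)_+\precsim\sum_{j=N}^mw_{jk}\precsim\Big(\sum_{j=N}^my_j\Big)^{\oplus N}\precsim b,$$
a contradiction. ∎

**Theorem 3.3.** *$A$ has strict comparison if and only if it has approximate comparison and $I_{\min}=I_{\rm cont}$.*

*Proof.* Strict comparison gives approximate comparison with $w=0$, and it gives $I_{\min}=I_{\rm cont}$ by [8, Theorem 5.6].

Conversely, let $x,y\in A_+$ with $\|x\|\le1$ and $d_\tau(x)<d_\tau(y)$ whenever $d_\tau(y)<\infty$. Fix $\epsilon>0$ and put $a=(x-\epsilon)_+$. The continuous function $g=\widehat{f_{\epsilon/2}(x)}$ satisfies $d_\tau(a)\le g(\tau)<d_\tau(y)$. By Dini's lemma there are $\delta,\theta>0$ such that $y_0=(y-\theta)_+$ has $d_\tau(y_0)>g(\tau)+2\delta$ on $T$.

By [8, Lemmas 2.4 and 5.3] there is a positive $c\in\mathrm{her}(y_0)$ of norm one with $d_\tau(c)<\delta$ on $T$. The elements
$$b=(\tfrac12-c)_+\,y_0\,(\tfrac12-c)_+,\qquad b_1=(c-\tfrac12)_+\neq0$$
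are orthogonal and lie in $\mathrm{her}(y_0)$. Since $R_b\ge R_{y_0}-R_c$, the pair $(a,b)$ is admissible.

Take $\gamma$ for $b_1$ from Proposition 3.2, and write $a=a'+w$ with $a'\precsim b$ and $\hat w<\gamma\epsilon$. Then $d_\tau((w-\epsilon)_+)\le\gamma$ on $T$, so by (F1)
$$(x-2\epsilon)_+\precsim a'\oplus(w-\epsilon)_+\precsim b\oplus b_1\precsim y .$$
As $\epsilon$ is arbitrary, $x\precsim y$. ∎

The next proposition goes in the familiar direction, from comparison to ideals. Its proof uses the method of comparing blocks of diagonal series from [8].

**Proposition 3.4.** *If $A$ has approximate comparison, then every ideal $I\supset I_{\rm cont}$ of $M(A)$ is tracial.*

*Proof.* Let $S$ consist of the $f\in\mathcal L$ for which
$$f+g=\widehat{(Y-\delta)_+}$$
for some $g\in\mathcal L$, $\delta>0$ and $Y=\bigoplus y_k\in I$. At the cost of changing $g$, we may decrease $\delta$, or replace $y_k$ by $y_k\oplus y_k'$ where $\bigoplus y_k'\in I$. Hence $S$ is an order ideal. Since $I\ne A$, it contains some $\bigoplus y_k'$ with $\inf\|y_k'\|>0$, so we may always assume that $(y_k-\delta)_+\ne0$ for all $k$. By (F4) and (2.1), $I\subset I_S$.

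For the reverse inclusion it suffices, by (F4), to consider a contraction $X=\bigoplus x_k\in I_S$. Fix $\epsilon>0$ and put $\alpha_k=\widehat{(x_k-\epsilon)_+}$. By (2.1), there are $Y,\delta,g$ as above such that
$$\sum_k\alpha_k+g=\sum_k\beta_k,\qquad\text{where }\beta_k=\widehat{(y_k-\delta)_+}>0 .$$
By Dini's lemma there is a strictly increasing map $n\mapsto n'$ with $\sum_{k\le n'}\alpha_k+g>\sum_{k\le n}\beta_k$. It follows that
$$\sum_{n'<k\le m}\alpha_k<\sum_{k>n}\beta_k\quad\text{on }T,\text{ for every }m>n'.$$
Indeed, this is obtained by subtraction where $\sum\beta_k$ is finite, and it is trivial elsewhere. Using Dini's lemma again, choose $n_1<n_2<\cdots$ with
$$\sum_{n_j'<k\le n_{j+1}'}\alpha_k<\sum_{n_j<k\le n_{j+2}}\beta_k .$$

Fix an integer $L\ge\|Y\|/\epsilon$ and put
$$a_j=\bigoplus_{n_j'<k\le n'_{j+1}}(x_k-2\epsilon)_+,\qquad b_j=\Big(\bigoplus_{n_j<k\le n_{j+2}}(y_k-\delta)_+\Big)^{\oplus L}.$$
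We have $d_\tau((x_k-2\epsilon)_+)\le\alpha_k(\tau)/\epsilon$ and $\beta_k(\tau)\le\|Y\|\,d_\tau((y_k-\delta)_+)$. Since the $\alpha_k$ and $\beta_k$ are continuous, $(a_j,b_j)$ is admissible.

Write $a_j=a_j'+w_j$ with $a_j'\precsim b_j$ and $\hat w_j<2^{-j}$. Each $y_k$ is used at most $2L$ times, so $\bigoplus a_j'\in I(Y)$ by (F3). Also $\bigoplus w_j\in I_{\rm cont}$. Thus $\bigoplus a_j\in I$, and so $(X-2\epsilon)_+\in I$. Therefore $X\in I$. ∎

## 4. Comparison on compact sets of traces

In this section $(a,b)$ is a fixed admissible pair and $E$ is the Banach space $\overline{bAa}$. For $s\in E$ put
$$\Delta_\tau(s)=\tau\big(a(1-R_{s^*s})\big)=\inf_{\theta>0}\tau\big(a(1-f_\theta(s^*s))\big).$$
This function is affine in $\tau$ and jointly upper semicontinuous in $(s,\tau)$.

If $\Delta_\tau(s)<\epsilon$ on $T$, then by Dini's lemma, for small $\theta$,
$$a'=a^{1/2}f_\theta(s^*s)a^{1/2}\quad\text{satisfies}\quad a'\le a,\quad a'\precsim b,\quad\widehat{a-a'}<\epsilon. \tag{4.1}$$
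So approximate comparison follows once such elements $s$ are found. We will show that they are generic.

**Definition 4.1.** A compact set $K\subset T$ is *$\epsilon$-good* if the open set $\{s\in E:\Delta_\tau(s)<\epsilon\text{ for all }\tau\in K\}$ is dense in $E$.

Every element of $E$ can be perturbed so as to leave room in $b$. This is a form of the almost complementation argument of Rørdam and Winter [19].

**Lemma 4.2.** *Let $s\in E$ have polar decomposition $w|s|$, and let $\theta>0$. Put*
$$s_\theta=w(|s|-\theta)_+,\qquad y=(\theta-|s^*|)_+\,b\,(\theta-|s^*|)_+ .$$
*Then*

(i) *$s_\theta\in E$, $\|s-s_\theta\|\le\theta$, and $y\in\mathrm{her}(b)$;*

(ii) *$d_\tau(y)=d_\tau(b)-\tau(\chi_{[\theta,\infty)}(|s|))\ge d_\tau(b)-d_\tau(a)$ for all $\tau\in T$;*

(iii) *$(s_\theta+t)^*(s_\theta+t)=s_\theta^*s_\theta+t^*t$ for all $t\in\overline{yAa}\subset E$.*

*Proof.* Part (i) follows from functional calculus, since $|s|\in\mathrm{her}(a)$ and $|s^*|\in\mathrm{her}(b)$. We have $R_y=R_b-\chi_{[\theta,\infty)}(|s^*|)$, and the last projection is equivalent to $\chi_{[\theta,\infty)}(|s|)\le R_a$. This gives (ii). Finally $s_\theta=(|s^*|-\theta)_+w$, so $ys_\theta=0$, which gives (iii). ∎

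**Lemma 4.3.** *Every singleton $\{\tau\}$ is $\epsilon$-good, for every $\epsilon>0$.*

*Proof.* Given $s\in E$, choose an arbitrarily small $\theta>0$ with $\tau(\chi_{\{\theta\}}(|s|))=0$. Let $y$ be as in Lemma 4.2 and put $p=R_a-\chi_{[\theta,\infty)}(|s|)$. Then $\sigma(p)\le\sigma(R_y)$ for all $\sigma\in T$. Hence $\tau(ep)\le\tau(eR_y)$ for every central projection $e\in A^{**}$.

By the comparison theorem, in $\pi_\tau(A)''$ there is a partial isometry $v$ with $v^*v=p$ and $vv^*\le R_y$. Kaplansky's theorem gives $t\in\overline{yAa}$ with $\|(v-t)p\|_{2,\tau}^2<\epsilon$.

For $\lambda>0$ let $s'=s_\theta+\lambda t$ and $q=R_a-R_{s'^*s'}$. By Lemma 4.2(iii), $tq=0$, and $q\le p$ in $\pi_\tau(A)''$. Thus
$$\Delta_\tau(s')\le\tau(q)=\|(v-t)q\|^2_{2,\tau}<\epsilon .$$
Since $\theta$ and $\lambda$ can be taken arbitrarily small, the lemma follows. ∎

**Lemma 4.4.** *If $\partial_eT$ is covered by countably many $\epsilon$-good sets, then $T$ is $\epsilon$-good.*

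*Proof.* By Baire's theorem, the elements $s$ with $\Delta_\tau(s)<\epsilon$ for all $\tau\in\partial_eT$ are dense in $E$. By Bauer's maximum principle, the upper semicontinuous affine function $\tau\mapsto\Delta_\tau(s)$ attains its maximum on $\partial_eT$. ∎

The following estimate will allow us to remove multiplicities. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Lemma 4.5.** *Let $N,\ell\in\mathbb N$, $n=N^{\ell-1}$ and $m=N^\ell$. There are scalar $N\times m$ matrices $G_1,\dots,G_{\ell n}$ such that*

(i) *$G_jG_j^*=1_N$ and $\sum_jG_j^*G_j=\ell\,1_m$;*

(ii) *$\big\|\sum_jG_j^*k_jG_j\big\|_2^2\le2\sum_j\|k_j\|_2^2$ whenever each $k_j$ is an $N\times N$ matrix whose diagonal entries have sum zero.*

*In (ii) the entries of the $k_j$ may belong to any Hilbert space.*

*Proof.* Let $(u_i)$ be the standard basis of $\mathbb C^N$ and $(v_i)$ the Fourier basis, so that $|\langle u_i,v_{i'}\rangle|^2=1/N$. Identify $\mathbb C^m$ with $(\mathbb C^N)^{\otimes\ell}$. Index the matrices by pairs $j=(r,\alpha)$, where $1\le r\le\ell$ and $\alpha=(\alpha_i)_{i\ne r}\in\{1,\dots,N\}^{\ell-1}$. Define
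$$G_{r,\alpha}^*\zeta=u_{\alpha_1}\otimes\cdots\otimes u_{\alpha_{r-1}}\otimes\zeta\otimes v_{\alpha_{r+1}}\otimes\cdots\otimes v_{\alpha_\ell}.$$
For fixed $r$ these are isometries with orthogonal ranges that span $\mathbb C^m$. This gives (i).

Split $k_j=k_j'+k_j''$ into its off-diagonal and diagonal parts. Put $H_r'=\sum_\alpha G_{r,\alpha}^*k'_{r,\alpha}G_{r,\alpha}$, and define $H_r''$ likewise. All the summands are elementary tensors. Let $r<r'$.

* In tensor position $r$, the summands of $H_r'$ are off-diagonal and those of $H'_{r'}$ are diagonal. So $H_r'\perp H_{r'}'$.
* In position $r'$, the summands of $H_r''$ have constant diagonal, and those of $H''_{r'}$ are diagonal with trace zero. So $H_r''\perp H''_{r'}$.

Therefore
$$\Big\|\sum_r(H_r'+H_r'')\Big\|_2^2\le2\sum_r\big(\|H_r'\|_2^2+\|H_r''\|_2^2\big)=2\sum_j\|k_j\|_2^2 .$$
The vector-valued case follows by expanding the entries in an orthonormal basis. ∎

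**Definition 4.6.** Let $C\ge1$. A *$C$-pair* is a pair $x,y\in A_c$ with $\|x\|\le1$, $d_\tau(x)\le C$ and $1/C\le d_\tau(y)\le C$ for all $\tau\in T$. Put $p_x=\chi_{\{1\}}(x)$. For compact $K\subset T$ and $N\in\mathbb N$, let
$$\omega_K(x,y,N)=\inf_c\ \sup_{\tau\in K}\tau\big(p_x(1-c)\big),$$
where $c$ ranges over the contractions of the form $\sum_{i=1}^Ns_i^*s_i$ with $s_i\in\overline{yA}$. Let $\omega_K(C,N)$ be the supremum of these numbers over all $C$-pairs.

Thus $\omega_K(C,N)$ is small when $N$ copies of $y$ always suffice to cover $p_x$, up to a small error on $K$.

**Theorem 4.7.** *There is $C\geq1$, depending only on $(a,b)$, with the following property. For all $N\in\mathbb N$ and $\epsilon>0$ there is $\kappa>0$ such that every compact $K\subset T$ with $\omega_K(C,N)<\kappa$ is $\epsilon$-good.*

*Proof.* Let $v$ be a local unit for $a$. Choose $C\ge2$ such that $d_\tau(v)\le C$, $d_\tau(b)\le C$ and $d_\tau(b)-d_\tau(a)\ge1/C$ on $T$. Given $N$ and $\epsilon$, choose first $\ell$ and then $\kappa$ so that, with $n=N^{\ell-1}$ and $m=N^\ell$,
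$$\rho:=2\sqrt{N^3/\ell}+\sqrt{m\kappa}+\sqrt\kappa<\frac{\epsilon}{2\sqrt C}.$$
Assume that $\omega_K(C,N)<\kappa$.

*Step 1: we factor $a$ approximately through $m$ copies of a small element.* Take $z$ from Lemma 2.2 with $g=\eta=1/n$, and put
$$z_0=(z-\tfrac12)_+,\qquad x=f_{1/4}(z),\qquad p=R_{z_0}.$$
Then $p\le p_x$ and $1/n<\tau(p)\le d_\tau(x)<2/n$ on $T$.

Since $(v,z_0^{\oplus n})$ is a $C$-pair, there are $s_1,\dots,s_N\in\overline{z_0^{\oplus n}A}$ with $c=\sum s_i^*s_i\le1$ and $\tau(p_v(1-c))<\kappa$ on $K$. Let $\xi$ be the column whose $m$ entries are $V_l^*s_ia^{1/2}$, for $l\le n$ and $i\le N$. These entries lie in $\overline{z_0Aa}$, and $\xi^*\xi=a^{1/2}ca^{1/2}$. As $a\le p_v$,
$$\|\xi\|\le1,\qquad\|a-\xi^*\xi\|_{2,\tau}^2\le\tau(a(1-c))<\kappa\quad(\tau\in K). \tag{4.2}$$

*Step 2: we perturb a given element of $E$.* Let $s^{(0)}\in E$ and $\lambda>0$, and put $\eta=\epsilon/(2mC)$. We construct $s^{(j)}\in E$ for $j=1,\dots,\ell n$.

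Apply Lemma 4.2 to $s^{(j-1)}$, with $\theta\le\lambda$ so small that
$$|s^{(j-1)}_\theta|^2\ge|s^{(j-1)}|^2-\lambda^2\eta .$$
Call the resulting element $y_j$. By Lemma 4.2(ii), $(x,y_j)$ is a $C$-pair. So there is a row $\sigma_j=(s_{j1},\dots,s_{jN})$ with entries in $\overline{y_jA}$ such that
$$c_j=\sum_is_{ji}^*s_{ji}\le1,\qquad\tau(p(1-c_j))<\kappa\quad(\tau\in K).$$
With $G_j$ from Lemma 4.5, put
$$t_j=\sigma_jG_j\xi\in\overline{y_jAa},\qquad s^{(j)}=s^{(j-1)}_\theta+\lambda t_j .$$

Let $s=s^{(\ell n)}$ and $H=\frac N\ell\sum_jt_j^*t_j$. Since $\|t_j\|\le\sqrt N$, and by Lemma 4.2(iii),
$$\|s-s^{(0)}\|\le\lambda\ell n(1+\sqrt N),\qquad s^*s\ge\lambda^2\Big(\sum_jt_j^*t_j-\ell n\eta\Big)=\frac{\lambda^2\ell}N\Big(H-\frac\epsilon{2C}\Big). \tag{4.3}$$

*Step 3: $\|H-a\|_{2,\tau}\le\rho$ for $\tau\in K$.* On matrices we use the $2$-norm of $\mathrm{Tr}\otimes\tau$. Let
$$h_j=(p\,s_{ji}^*s_{ji'}\,p)_{i,i'}\in M_N(pA^{**}p)_+ .$$
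Then $t_j^*t_j=\xi^*G_j^*h_jG_j\xi$, $\|h_j\|\le N$, and the diagonal entries of $h_j$ have sum $pc_jp$. Write
$$h_j=\tfrac1N\,1_N\otimes pc_jp+k_j .$$
The diagonal entries of $k_j$ have sum zero, so the two summands are orthogonal. Hence $\|k_j\|^2_{2,\tau}\le\|h_j\|_{2,\tau}^2\le N\tau(p)\le2N/n$.

By Lemma 4.5(i),
$$\frac N\ell\sum_jG_j^*h_jG_j-1_m\otimes p=\frac N\ell\sum_jG_j^*k_jG_j-\frac1\ell\sum_jG_j^*G_j\otimes p(1-c_j)p .$$
By Lemma 4.5(ii), the first term on the right has squared $2$-norm at most
$$\frac{N^2}{\ell^2}\cdot2\cdot\ell n\cdot\frac{2N}n=\frac{4N^3}\ell .$$
The subtracted term is a positive contraction of trace at most $m\kappa$, so its $2$-norm is at most $\sqrt{m\kappa}$. Compressing by $\xi$ and using (4.2) proves the claim.

*Step 4: conclusion.* Let $q=R_a-R_{s^*s}$. Since $sq=0$, (4.3) gives $qHq\le\frac\epsilon{2C}q$. As $\tau(q)\le C$, for $\tau\in K$ we obtain
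$$\Delta_\tau(s)=\tau(qa)\le\tau(qH)+\rho\sqrt C<\epsilon .$$
Since $s^{(0)}$ and $\lambda$ were arbitrary, $K$ is $\epsilon$-good. ∎

## 5. Strict comparison when the ideals are tracial

Membership in an ideal compares each term of a diagonal series with a whole tail of another series. To isolate one term of that tail, we make the terms live on nearly disjoint parts of $T$.

**Proposition 5.1.** *Assume that every ideal of $M(A)$ containing $I_{\rm cont}$ is tracial. Let $\psi_k$ be as in Lemma 2.4 and put $K_k=\{\tau\in T:\psi_k(\tau)\ge1-1/k\}$. Then for every $C\ge1$ there is $N$ such that $\omega_{K_k}(C,N)\to0$ as $k\to\infty$.*

*Proof.* It is enough to prove the following.

$(*)$ *For every sequence of $C$-pairs $(x_k,y_k)$ there is $N$ with $\omega_{K_k}(x_k,y_k,N)\to0$.*

Indeed, if the proposition failed, there would be pairwise disjoint infinite sets $\Lambda_N\subset\mathbb N$ with $\inf_{k\in\Lambda_N}\omega_{K_k}(C,N)>0$. For $k\in\Lambda_N$, choose a $C$-pair attaining at least half of $\omega_{K_k}(C,N)$. The resulting sequence contradicts $(*)$.

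To prove $(*)$, put $\theta=1/(8C^2)$ and $\eta_k=2^{-k}\theta$. By Dini's lemma there are positive contractions $y_k'\in\mathrm{her}(y_k)$ with $\hat y_k'>1/(2C)$. Apply Lemma 2.3 to $x_k$ and to $y_k'$, with $g_1=C\psi_k$ and $g_2=C(1-\psi_k)$. We obtain $0\le a_k\le x_k$ and $0\le b_k\le y_k'$ such that
$$\hat a_k,\ \hat b_k<C\psi_k+\eta_k,\qquad\hat x_k-\hat a_k,\ \ \hat y_k'-\hat b_k<C(1-\psi_k)+\eta_k . \tag{5.1}$$

Next we add to $b_k$ a term that is small on $K_k$, so as to dominate $\hat a_k$ on all of $T$. Let $\beta_k=\widehat{(b_k-\theta)_+}$. Since $d_\tau(b_k)\le C$, we have $\beta_k\ge\hat b_k-\theta C$, and so
$$\beta_k+C(1-\psi_k)\ge\frac1{2C}-\eta_k-\theta C\ge\frac{\psi_k}{4C}.$$
Riesz decomposition gives $g_k\in\mathrm{Aff}(T)_+$ with
$$g_k\le\psi_k,\qquad g_k\le C(1-\psi_k),\qquad\frac{\psi_k}{4C}\le\beta_k+g_k . \tag{5.2}$$
By Lemma 2.2 there are contractions $z_k\in A_c$ with
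$$g_k+\eta_k<2\,\widehat{(z_k-\theta)_+},\qquad\hat z_k<g_k+2\eta_k . \tag{5.3}$$
From (5.1) and (5.2), $\hat a_k\le4C^2(\beta_k+g_k+\eta_k)$. Hence by (5.3)
$$\theta\,\hat a_k\le\beta_k+\widehat{(z_k-\theta)_+},$$
and both sides are continuous.

Put $X=\bigoplus a_k$ and $Y=\bigoplus(b_k\oplus z_k)$. Summing over $k$, we get $\theta\hat X+g=\widehat{(Y-\theta)_+}$ for some $g\in\mathcal L$. By hypothesis $I(Y)+I_{\rm cont}=I_S$ for an order ideal $S$. By (2.1), $\widehat{(Y-\theta)_+}\in S$. So $\theta\hat X\in S$, and therefore
$$X\in I(Y)+I_{\rm cont}.$$

By (F4) and (2.1), $I_{\rm cont}$ is generated by diagonal elements of continuous trace. Countably many of them, together with $Y$, generate an ideal containing $X$. A sum of these with small positive weights is a diagonal element $\bigoplus z_k'$ for which $\sum\hat z_k'$ converges uniformly. Thus $X$ lies in the ideal generated by $\bigoplus(b_k\oplus z_k\oplus z_k')$.

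Apply Lemma 2.1 to this inclusion with $\epsilon=\frac12$, obtaining $N$, $L$, $r_{ijk}$ and $w_{jk}$. Put
$$e_k=2(a_k-\tfrac12)_+=2\sum_jw_{jk},\qquad c_k=2\sum_{i=1}^Nr_{ikk}^*(b_k\oplus0\oplus0)\,r_{ikk}.$$
Then $c_k\le e_k\le1$, and $c_k=\sum_{i=1}^Ns_i^*s_i$ with $s_i\in\overline{y_kA}$. We estimate $1-e_k$ and $e_k-c_k$ separately.

Let $\tau\in K_k$. Since $1-e_k\le2(1-a_k)$ and $p_{x_k}x_k=p_{x_k}$, (5.1) gives
$$\tau\big(p_{x_k}(1-e_k)\big)\le2\tau(x_k-a_k)\le2(C/k+\eta_k). \tag{5.4}$$

Since $w_{jk}\le x_k$, we have $\tau(w_{jk})\le C\|w_{jk}\|$. So for $m\le k$,
$$\tau(e_k-c_k)\le2C\sum_{j<m}\|w_{jk}\|+2NL^2\Big[\sum_{j\ge m,\,j\ne k}\tau(b_j)+\sum_{j\ge m}\big(\tau(z_j)+\tau(z_j')\big)\Big].$$
By Lemma 2.4, $\sum_{j\ge m,\,j\ne k}\psi_j(\tau)\le1/m+1/k$. By (5.1)–(5.3), the bracket is therefore at most
$$(C+1)\Big(\frac1m+\frac1k\Big)+\frac Ck+\sum_{j\ge m}\big(3\eta_j+\tau(z_j')\big).$$
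Letting first $k\to\infty$ and then $m\to\infty$, we get $\sup_{\tau\in K_k}\tau(e_k-c_k)\to0$. Together with (5.4), this proves $(*)$. ∎

**Theorem 5.2.** *Let $A$ be separable. The following are equivalent.*

(i) *$A$ has approximate comparison;*

(ii) *every ideal of $M(A)$ containing $I_{\rm cont}$ is tracial;*

(iii) *$T$ is $\epsilon$-good for every admissible pair and every $\epsilon>0$.*

*Proof.* (i) ⇒ (ii) is Proposition 3.4, and (iii) ⇒ (i) follows from (4.1).

(ii) ⇒ (iii). Fix an admissible pair and $\epsilon>0$. Let $Z$ be the set of extremal traces that have no $\epsilon$-good compact neighborhood in $T$.

Suppose that $Z$ is infinite, and take $\tau_k\in Z$ and $\psi_k$ from Lemma 2.4. The set $K_k$ of Proposition 5.1 is a compact neighborhood of $\tau_k$. By that proposition and Theorem 4.7, $K_k$ is $\epsilon$-good for large $k$. This is a contradiction, so $Z$ is finite.

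Since $T$ is metrizable, $\partial_eT\setminus Z$ is covered by countably many $\epsilon$-good neighborhoods. The points of $Z$ are $\epsilon$-good by Lemma 4.3. Now Lemma 4.4 applies. ∎

**Theorem 5.3.** *Let $A$ be a simple, separable, stable, non-elementary C\*-algebra with nonempty tracial simplex. Then $A$ has strict comparison of positive elements by traces if and only if every ideal of $M(A)$ properly containing $A$ is tracial.*

*Proof.* By (2.2), the second condition holds if and only if $I_{\min}=I_{\rm cont}$ and every ideal containing $I_{\rm cont}$ is tracial. Apply Theorems 5.2 and 3.3. ∎

In particular, Rørdam's count of ideals has a converse.

**Corollary 5.4.** *Let $A$ be separable with exactly $n<\infty$ extremal traces. Then at least $2^n$ ideals of $M(A)$, including $M(A)$ itself, properly contain $A$. Equality holds if and only if $A$ has strict comparison.*

*Proof.* Here $\mathcal L=[0,\infty]^n$. The order ideals containing $\mathrm{Aff}(T)_+$ are the sets $S_F=\{f: f<\infty\text{ on }F\}$, for $F\subset\partial_eT$.

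Given $F$, let $g$ be $0$ on $F$ and $1$ at the other extreme points. Take $z_k$ from Lemma 2.2 with $\eta=2^{-k}$. By (2.1), $\bigoplus z_k\in I_{S_{F'}}$ if and only if $F'\subset F$. So exactly $2^n$ tracial ideals properly contain $A$, and Theorem 5.3 applies. ∎

**Remark 5.5.** The stabilization is essential. Let $B$ be one of the Villadsen algebras of [8, §7], and let $R$ be the projection of [8, Corollary 7.7]. The algebra $R(B\otimes\mathcal K)R$ has continuous scale, so its corona algebra is simple [13]. Yet its stabilization does not have strict comparison.

## 6. When the minimal ideal determines strict comparison

We say that $A$ has *finite radius of comparison* (by traces) if there is $r<\infty$ such that $x\precsim y$ whenever $x,y\in A_c$ and $d_\tau(x)+r<d_\tau(y)$ on $T$. For $A=B\otimes\mathcal K$ with $B$ unital and exact, this is the finiteness of Toms's invariant $\mathrm{rc}(B)$ [21].

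**Proposition 6.1.** *If $A$ has finite radius of comparison, then $T$ is $\epsilon$-good for every admissible pair and every $\epsilon>0$.*

*Proof.* Let $C\ge1$ and $N>C(C+r)$. Every $C$-pair satisfies $x\precsim y^{\oplus N}$. By (F2), $c=2(x-\frac12)_+$ is allowed in Definition 4.6, and $p_x(1-c)=0$. So $\omega_T(C,N)=0$, and Theorem 4.7 applies. ∎

We obtain a converse to [8, Theorem 5.6].

**Theorem 6.2.** *Assume one of the following:*

(a) *$A$ has finite radius of comparison;*

(b) *$\partial_eT$ is countable;*

(c) *$A$ is separable and has stable rank one.*

*Then every ideal of $M(A)$ containing $I_{\rm cont}$ is tracial, and $A$ has strict comparison if and only if $I_{\min}=I_{\rm cont}$.*

*Proof.* By Proposition 3.4 and Theorem 3.3, it suffices to prove approximate comparison. In view of (4.1), this follows from Proposition 6.1 in case (a), and from Lemmas 4.3 and 4.4 in case (b).

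In case (c), let $(a,b)$ be admissible. The classes of $a$ and $b$ have an infimum in the Cuntz semigroup [2, Theorem 3.8]. Since $A$ has stable rank one, every class below that of $a$ has a representative in $\mathrm{her}(a)$ [4, Theorem 3]. Let $z\in\mathrm{her}(a)_+$ represent the infimum. Then $s^*s\precsim z$ for all $s\in\overline{bAa}$.

Lemma 4.3, applied to the pairs $(a^{1/n},b)$, now gives $d_\tau(z)=d_\tau(a)$ for every $\tau\in T$. By Dini's lemma, the traces of $a-a^{1/2}f_\theta(z)a^{1/2}$ tend to $0$ uniformly as $\theta\to0$. Also $a^{1/2}f_\theta(z)a^{1/2}\precsim z\precsim b$. ∎

The Villadsen algebras of [8, §7] have a unique trace and fail strict comparison. So the inequality $I_{\min}\ne I_{\rm cont}$, proved there with Euler classes, is an instance of case (b).

## 7. Nuclear algebras

In this section $B$ is a unital, simple, separable, infinite-dimensional C\*-algebra with a tracial state. We put $A=B\otimes\mathcal K$, identify $B$ with $PAP$ for $P=1\otimes e_{11}$, and normalize traces on $P$.

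Write $\|x\|_{2,T}=\sup_\tau\|x\|_{2,\tau}$. For a free ultrafilter $\mathcal U$ on $\mathbb N$, the uniform tracial ultrapower $B^{\mathcal U}$ is the quotient of $\ell^\infty(B)$ by the sequences with $\lim_{\mathcal U}\|x_n\|_{2,T}=0$. It coincides with the corresponding ultrapower of the uniform tracial completion of $B$.

**Proposition 7.1.** *If $A$ has approximate comparison, then $B^{\mathcal U}$ has real rank zero.*

*Proof.* Let $h\in B$ be a selfadjoint contraction and let $0<\eta<1$. Put $a=(h-\eta)_+$ and $g=\widehat{f_{\eta/2}(h_+)}$, so that $d_\tau(a)\le g(\tau)\le d_\tau(h_+)$. By Lemma 2.2 there are contractions $z,w\in A_c$ with
$$g(\tau)+\eta<\tau(z)\le d_\tau(z)<g(\tau)+2\eta,\qquad3\eta<d_\tau(w)<4\eta .$$
By stability we may take $w$ and a local unit for it orthogonal to $P$. With $b=h_++w$, the pairs $(a,z)$ and $(z,b)$ are admissible. We apply Theorem 5.2(iii) to both.

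For the first pair, Dini's lemma and functional calculus give a contraction $t\in\overline{zAa}$ with $\tau(a(1-t^*t))<\eta$ on $T$. Since $t^*\in\overline{bAz}$, the second pair gives $s\in\overline{bAz}$ with $\|s-t^*\|<\eta$ and $\tau(z(1-R_{s^*s}))<\eta$ on $T$. In particular $d_\tau(ss^*)>g(\tau)$.

Choose $\theta\le\eta^2/2$ such that $e_1=f_\theta(ss^*)$ satisfies $\hat e_1>g$. Since $d_\tau(e_1)\le d_\tau(z)$,
$$\|e_1-e_1^2\|_{2,\tau}^2\le d_\tau(e_1)-\tau(e_1)<2\eta .$$
Moreover $\|(1-e_1)s\|\le\eta$, so $\|(1-e_1)t^*\|\le2\eta$. Hence
$$\|(1-e_1)h_+\|_{2,T}\le\eta+\|(1-e_1)t^*ta\|_{2,T}+\|(1-t^*t)a\|_{2,T}\le3\eta+\sqrt\eta .$$
The positive contraction $e=Pe_1P\in\mathrm{her}(h_+)$ satisfies $eh_-=0$ and $\|e-e_1\|_{2,T}\le2\|R_w\|_{2,T}\le4\sqrt\eta$.

Now let $h\in B^{\mathcal U}$ be a selfadjoint contraction. Apply the above along a representing sequence, with $\eta\to0$. We obtain a projection $e\in B^{\mathcal U}$ with $eh_+=h_+$ and $eh_-=0$. Then $h+\epsilon(2e-1)$ is selfadjoint and invertible for every $\epsilon>0$. ∎

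Recall that $B$ has *uniform property $\Gamma$* if for every $n$ there are orthogonal projections $p_1,\dots,p_n\in B^{\mathcal U}\cap B'$ with sum $1$ such that $\tau(xp_i)=\tau(x)/n$ for all $x\in B$ and all limit traces $\tau$. For nuclear $B$ we use the following results.

* **(R1)** $B$ is $\mathcal Z$-stable if and only if $B\otimes\mathcal K$ has strict comparison. The forward implication is due to Rørdam [18]. The converse was proved recently in [14], [15] and in [6], [20]. Quasitraces are traces here, by [7].
* **(R2)** If $B^{\mathcal U}$ has real rank zero, then $B$ has uniform property $\Gamma$ [15].
* **(R3)** Suppose that $B$ has uniform property $\Gamma$, that $h_1,\dots,h_k\in B_+$, and that $\sup_\tau\min_i\tau(h_i)<\epsilon$. Then there are orthogonal projections $p_i\in B^{\mathcal U}\cap B'$ with sum $1$ such that $\tau(h_ip_i)\le\epsilon\,\tau(p_i)$ for all limit traces [3, Theorem 3.8].

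**Theorem 7.2.** *Let $B$ be nuclear.*

(i) *$B$ is $\mathcal Z$-stable if and only if every ideal of $M(B\otimes\mathcal K)$ properly containing $B\otimes\mathcal K$ is tracial.*

(ii) *$B$ has uniform property $\Gamma$ if and only if every ideal of $M(B\otimes\mathcal K)$ containing $I_{\rm cont}$ is tracial.*

(iii) *If $\mathrm{rc}(B)<\infty$, then $B$ has uniform property $\Gamma$, and $B$ is $\mathcal Z$-stable if and only if $I_{\min}=I_{\rm cont}$ in $M(B\otimes\mathcal K)$.*

*Proof.* (i) Combine Theorem 5.3 with (R1).

(ii) If the ideals containing $I_{\rm cont}$ are tracial, apply Theorem 5.2, Proposition 7.1 and (R2).

Conversely, assume uniform property $\Gamma$. Let $(a,b)$ be admissible and let $0<\epsilon<1$. Every element of $A_c$ has a local unit of the form $W^*W$ with $WW^*\in M_n(B)$ for some $n$. After conjugating, we may therefore assume that $a,b\in M_n(B)$. Since $M_n(B)$ also has uniform property $\Gamma$, we may rescale the traces and assume that $n=1$.

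By Lemma 4.3, functional calculus and compactness, there are finitely many contractions $s_i=br_ia$, with $r_i\in B$, such that $\min_i\tau(a(1-s_i^*s_i))<\epsilon$ on $T$. Apply (R3) to $h_i=a^{1/2}(1-s_i^*s_i)a^{1/2}$ and put
$$s=b\Big(\sum_ir_ip_i\Big)a\in B^{\mathcal U}.$$
Then $s^*s=\sum p_is_i^*s_i\le1$, and $\tau(a(1-s^*s))\le\epsilon$ for all limit traces. Since $f_\epsilon(t)\ge t-\epsilon$ on $[0,1]$, also $\tau(a(1-f_\epsilon(s^*s)))\le2\epsilon$.

The element $s$ is represented by a sequence in $bBa$. Some term $s'$ of that sequence thus has $\Delta_\tau(s')<3\epsilon$ on $T$. By (4.1), $A$ has approximate comparison, and Proposition 3.4 applies.

(iii) Combine Theorem 6.2 with (ii) and (R1). ∎

By (ii), the stable multiplier algebra of Toms's example [22] has a non-tracial ideal that contains $I_{\rm cont}$. By Theorem 6.2, this cannot happen for the Villadsen algebras of [8].
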